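# Popular neurons set the limit: the optimal storage of correlated representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Autoassociative networks can store correlated patterns if plasticity takes into account the *popularity* of each neuron, as Kropff and Treves showed. Their mean-field analysis requires statistically independent neurons, and it predicts a large loss of capacity when popularity has a heavy tail. We determine the best performance that any choice of weights can reach in the sparse limit. The patterns may fall into any fixed number of categories, each with its own distribution of activity over neurons, so neurons need not be independent. The attainable combinations of one-step recall across categories form an explicit polytope. A Hebbian rule, with gains and learning rates fixed by a matrix scaling equation, attains the whole polytope and also produces attractors of the same quality. At any fixed error tolerance, exponential and power-law popularity both allow a capacity of order $1/[a\ln(1/a)]$, where $a$ is the sparseness. We prove both the upper and the lower bounds, and use them to separate the category-specific deficits that are unavoidable from those that depend on the learning rule.

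## 1 Introduction

A recurrent network can hold patterns of activity as attractors of its dynamics (Hopfield, 1982). For independent patterns with a small fraction $a$ of active neurons, replica calculations give an optimal capacity of $1/[2a\ln(1/a)]$ patterns per afferent synapse (Gardner, 1988). A Hebbian covariance rule reaches the same value (Tsodyks and Feigel'man, 1988).

Semantic memories are far from independent. Some features belong to many concepts, and concepts cluster into categories that brain damage affects unequally. Kropff and Treves (2007) modelled the first property by giving each neuron a popularity $a_j$, the fraction of patterns in which it fires, and using it as a presynaptic learning threshold. Up to logarithms, they estimated a capacity $1/S_f$, where $S_f$ is the mean of $a_j(1-a_j)$ over the active neurons of a pattern. For exponentially distributed popularity their estimate is of order $1/[a\ln^2(1/a)]$, and for a power law it is at most of order one. Kropff (2007) argued that a presynaptic gain such as $1/[a_j(1-a_j)]$ approximately restores the scaling $1/S_f$. Both analyses assume independent neurons, and neither bounds what other rules could do.

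Related normalizations appear in the rules of Minai (1997) and Knoblauch (2011), which Lansner et al. (2026) compare numerically. Subtracting class means goes back to hierarchical models (Parga and Virasoro, 1986; Gutfreund, 1988). Particular Hebbian rules have been analysed for Markov patterns (Löwe, 1998), patterns with several parents (Boboeva et al., 2018) and noisy copies of archetypes (Stojnic, 2026; Callegaris and Kabashima, 2026). For optimal weights, Gardner's calculation has been proved for unbiased patterns (Shcherbina and Tirozzi, 2003). It has also been extended, by the methods of statistical physics, to recall with errors (Brunel et al., 1992) and to unequal coding levels and in-degrees (Zhang and Tavoni, 2025). To our knowledge, the optimal recall of sparse patterns with arbitrary popularity and category structure has not been determined, nor shown to be within reach of a Hebbian rule.

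We settle both points in the sparse limit. In the simplest case, a neuron with $C$ synapses can be recruited by $C/[2\ln(1/a)]$ of its memories and no more, regardless of the popularity of its inputs and of the correlations that categories induce among them.

### 1.1 Attractor networks

The network has $N$ binary neurons. The connections $c_{ij}$, $i\ne j$, are independent and equal to 1 with probability $C/N$, and $c_{ii}=0$. Any dilution with $\ln N\ll C\le N$ is allowed. Neurons are updated in parallel, $\sigma\mapsto T(\sigma)$, with

$$T_i(\sigma)=\mathbf 1\{h_i(\sigma)>U_i\},\qquad h_i(\sigma)=\sum_j c_{ij}W_{ij}\sigma_j .$$

The network stores $p$ patterns $\xi^\mu\in\{0,1\}^N$. We write the load as

$$\alpha=\frac pC=\frac{\lambda}{2aL},\qquad L=\ln\frac1a ,$$

so that $\lambda=1$ is the classical capacity.

The *sparse limit* means $N\to\infty$ followed by $a\to0$, at fixed $\lambda$. The phrase *with high probability* (w.h.p.) and the symbol $o(\cdot)$ refer to $N\to\infty$ at fixed, sufficiently small $a$. We ignore the rounding of large integers.

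### 1.2 The model

There are $K$ categories, and category $k$ contains a fixed fraction $\pi_k>0$ of the patterns. Each neuron has a *profile* $u_i=(u_{i1},\dots,u_{iK})$. The profiles are independent copies of a nonnegative random vector $u$ with $\mathbb Eu_k=1$. No higher moments are assumed. Given the profiles, the variables $\xi_i^\mu$ are independent, with

$$\mathbb P(\xi^\mu_i=1)=a_{ik(\mu)},\qquad a_{ik}=\min(au_{ik},\tfrac12),$$

where $k(\mu)$ is the category of pattern $\mu$. Profiles and patterns are independent of the connections.

Apart from the truncation, the popularity of neuron $i$ is $a\bar u_i$, with $\bar u=\sum_k\pi_ku_k$. The case $K=1$ corresponds to the independent neurons of Kropff and Treves. For $K>1$, neurons that prefer the same categories are correlated across the dataset. The fraction of neurons used by a set $S$ of categories is

$$\nu(S)=\mathbb P(u_k>0\text{ for some }k\in S).$$

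We call the representation *distributed* if $\nu(S)=1$ for every nonempty $S$.

For the constructions we assume that $u_1,\dots,u_K$ are linearly independent random variables. This is automatic for $K=1$, and the upper bound does not need it.

We measure the response to the stored patterns by the *recall* of each category and by the *spurious activity*,

$$R_k=\frac{1}{aN\pi_kp}\,\mathbb E\sum_{\mu:\,k(\mu)=k}\sum_i\xi_i^\mu\,T_i(\xi^\mu),\qquad 
\phi=\frac1{aNp}\,\mathbb E\sum_{\mu,i}(1-\xi_i^\mu)\,T_i(\xi^\mu).$$

We call a state an *attractor* if there is a $\delta_0>0$, independent of $a$, with the following property. For each $\delta\in(0,\delta_0)$, with probability tending to one in the sparse limit, every trajectory that starts within Hamming distance $\delta_0aN$ of the state lies within $\delta aN$ of it at all times $t\ge\log_2(\delta_0/\delta)$.

### 1.3 Network damage in the model

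Following Kropff and Treves, we represent random damage by a decrease of $C$ at fixed $p$, which increases $\lambda$. Our upper bound allows the weights to be retrained after the damage. Our rule does not use the $c_{ij}$. It needs only the lowest connectivity that the network is meant to withstand.

## 2 Results

### 2.1 A rule for storing categories of correlated patterns

The weights of Kropff and Treves are $(Ca)^{-1}\sum_\mu\xi_i^\mu(\xi_j^\mu-a_j)$. With categories, their mean is asymptotically $\alpha a\,(\sum_k\pi_ku_{ik}u_{jk}-\bar u_i\bar u_j)$ for untruncated profiles. Summed over the active inputs, this generally diverges with $C$. Centering each pattern on the mean of its category removes the divergence. To reach the optimum we also need to limit the load on popular neurons and to balance categories against inputs.

To limit the load, choose a bounded function $v=v(u)$ with $0\le v_k\le u_k$. Keep each active neuron of $\xi^\mu$ independently with probability $av_{ik(\mu)}/a_{ik(\mu)}$. This gives a *core* $\zeta^\mu\le\xi^\mu$, in which neuron $i$ is active with probability $av_{ik(\mu)}$. If $v=u$, the core is the whole pattern.

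The rule associates a *cue* $\chi^\mu$, with profile $y$, to each core. Fix a set $\Omega$ of profiles. On the neurons whose profile is in $\Omega$, take either $(\chi,y)=(\xi,u)$ or $(\chi,y)=(\zeta,v)$. On the other neurons set $\chi$ and $y$ to zero. Define $\nu_y$ like $\nu$, with $y$ in place of $u$.

We call these choices *admissible* if $y$ is bounded, the matrix $\Gamma=\mathbb E\,yy^{\mathsf T}$ is invertible, and for some $\eta_0>0$, almost surely,

$$\lambda\sum_{k\in S}\pi_kv_k\le(1-\eta_0)\,\nu_y(S)\quad\text{for all }S. \tag{1}$$

Round $\lambda\pi_kv_{ik}$ up to a positive multiple $n_{ik}$ of a small constant. The vector $n_i$ then takes finitely many values, and for some $\eta\in(0,1)$,

$$(1+4\eta)^2\sum_{k\in S}n_{ik}<\nu_y(S)\quad\text{for all }S\neq\emptyset. \tag{2}$$

Write $\bar\zeta_i^\mu=\zeta_i^\mu-av_{ik(\mu)}$ and $\bar\chi_j^\mu=\chi_j^\mu-ay_{jk(\mu)}$. We consider Hebbian weights with presynaptic gains $g_i(y_j)$ and learning rates $\rho_{ik}$,

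$$J_{ij}=\frac{g_i(y_j)}{Ca}\sum_\mu\rho_{ik(\mu)}\,\bar\zeta_i^\mu\,\bar\chi_j^\mu\quad(i\ne j),\qquad J_{ii}=0. \tag{3}$$

To choose $g$ and $\rho$, present the cue $\chi^1$, of category $k$. By the law of large numbers, the term $\mu=1$ contributes to the field the signal

$$\rho_{ik}s_{ik}\,\zeta_i^1+O(a)+o(1),\qquad s_{ik}=\mathbb E_y[g_i(y)\,y_k]. \tag{4}$$

Now condition on the profiles, the connections, $\chi^1$ and all the $\zeta_i^\mu$. The terms with $\mu\ne1$ form a sum of independent centered variables of size $O(1/Ca)$, with variance

$$\sum_l\rho_{il}^2\Big[\frac1C\sum_{\mu\ne1:\,k(\mu)=l}(\bar\zeta_i^\mu)^2\Big]\Big[\frac1{Ca}\sum_jc_{ij}\,g_i(y_j)^2\,\chi_j^1\,y_{jl}(1-ay_{jl})\Big].$$

Both brackets obey the law of large numbers. Since $ap/C=\lambda/2L$, the variance is w.h.p. at most

$$\frac1{2L}\,\mathbb E_y\Big[g_i(y)^2\,y_k\sum_ln_{il}\rho_{il}^2\,y_l\Big]+o(1). \tag{5}$$

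We therefore impose

$$g_i(y)=\frac1{1+\sum_ln_{il}\rho_{il}^2\,y_l},\qquad \rho_{ik}^2\;\mathbb E_y[g_i(y)\,y_k]=(1+4\eta)^2 . \tag{6}$$

The first equation bounds the variance by $s_{ik}/2L+o(1)$. The second makes the signal $(1+4\eta)\sqrt{s_{ik}}$. Every category thus has a signal-to-noise ratio above $\sqrt{2L}$.

Eq. (6) is a matrix scaling problem of the kind studied by Sinkhorn (1964), with categories as rows and inputs as columns. *Methods* 4.1 shows that (2) guarantees a solution. We fix one solution for each value of $n_i$. For $K=1$ and large $\rho$, the gain becomes the inverse popularity proposed by Kropff (2007). With several categories, gains and rates are determined jointly and depend on the postsynaptic neuron.

Finally, we build a category-dependent threshold into the weights:

$$W_{ij}=J_{ij}-\frac{\beta_{ij}}{Ca},\qquad \beta_{ij}=\theta_i^{\mathsf T}\Gamma^{-1}y_j,\qquad\theta_{ik}=(1+2\eta)\sqrt{s_{ik}},\qquad U_i=0. \tag{7}$$

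Since $\mathbb E_y[\theta_i^{\mathsf T}\Gamma^{-1}y\;y_k]=\theta_{ik}$, the new term subtracts $\theta_{ik}+o(1)$ from the field whenever the cue belongs to category $k$. The category need not be supplied at retrieval. Neurons outside $\Omega$ have zero outgoing weights.

### 2.2 Retrieval from an exact cue

Eqs. (4)–(7) give

$$\frac{h_i(\chi^1)}{\sqrt{s_{ik}}}=(1+4\eta)\zeta_i^1-(1+2\eta)+Z_i+O(a)+o(1),$$

where the noise $Z_i$ has conditional variance at most $1/2L+o(1)$. Its summands vanish uniformly as $C\to\infty$. Bernstein's inequality therefore bounds each tail of $Z_i$ beyond a fixed level $t>0$ by $a^{t^2}+o(1)$.

Call neuron $i$ *unsafe* if $(2\zeta_i^1-1)h_i(\chi^1)\le\eta\sqrt{s_{ik}}$. For small $a$, this requires $Z_i\le-\eta/2$ when $\zeta^1_i=1$, and $Z_i\ge1+\eta/2$ when $\zeta^1_i=0$. Hence

$$\mathbb E\,\#\{\text{unsafe neurons}\}\le aN\big(a^{\eta^2/4}+a^{\eta}+o(1)\big). \tag{8}$$

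In the sparse limit, one update recovers the core with a vanishing relative error.

### 2.3 Retrieval from a corrupted cue

Later states of the network depend on the weights, so the calculation above cannot simply be iterated. Following the strategy of Newman (1988) and Komlós and Paturi (1988), we control all small perturbations at once.

Put $m=\delta aN$. *Methods* 4.2 shows that for every $\varepsilon>0$ there is a $\delta_0>0$, independent of $a$, such that for each $\delta\in(0,\delta_0]$, w.h.p.,

$$\Big|\sum_{i,j}x_i\,c_{ij}W_{ij}\,x'_j\Big|\le\varepsilon m \tag{9}$$

for all $x,x'\in\{0,\pm1\}^N$ with at most $m$ nonzero entries each.

Let $\eta_*>0$ be the smallest of the finitely many margins $\eta\sqrt{s_{ik}}$, and take $\varepsilon<\eta_*/4$. Suppose that a perturbation $x'$ of the cue changed $m/4$ fields by at least $\eta_*$. Taking for $x$ the signs of these changes would contradict (9). Also, by (8) and Markov's inequality, there are at most $m/4$ unsafe neurons with probability tending to one. Every other neuron responds correctly, which proves the following.

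**Result 1.** *For any admissible choice there is a $\delta_0>0$ such that, for each pattern $\mu$ and each $\delta\in(0,\delta_0]$, the following holds with probability tending to one in the sparse limit. Every state that differs from $\chi^\mu$ in at most $\delta aN$ neurons of $\Omega$ is mapped to within $\delta aN/2$ of $\zeta^\mu$.*

If $\chi=\zeta$ on $\Omega$, we can apply this at finitely many scales $\delta_0,\delta_0/2,\dots$, so $\zeta^\mu$ is an attractor. The same weights also work at any higher connectivity, because their overall scale is irrelevant and $n_{ik}\ge\lambda\pi_kv_{ik}$ remains true when $\lambda$ decreases.

### 2.4 A limit on all learning rules

To see why (1) should be necessary, suppose for a moment that fields are Gaussian. A neuron that rarely fires needs a threshold about $\sqrt{2L}$ standard deviations above its mean field. The average of $Q$ standardized input vectors has length about $\sqrt{C/Q}$. All $Q$ can exceed the threshold only if $Q\lesssim C/2L$.

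Arbitrary weights need not produce Gaussian fields, however, and different categories can have very different variances. *Methods* 4.3 deals with both difficulties and proves the following.

**Result 2.** *Fix $B$ and $\varepsilon>0$, and consider a neuron $i$ with $\max_ku_{ik}\le B$. W.h.p. the following holds for all weights and thresholds, even if the threshold may depend on the category. If the neuron fires in response to at most $Bap$ patterns, then for every $S$ the number of patterns with $k(\mu)\in S$ and $\xi_i^\mu=T_i(\xi^\mu)=1$ is at most*

$$(\nu(S)+\varepsilon)\,\frac{C}{2L}. \tag{10}$$

### 2.5 The storage capacity

The correct responses of a neuron are limited both by (10) and by the number of patterns to which it belongs. We may apply the first limit to any subset $S'\subseteq S$ and the second to the remaining categories. Dividing by $ap$ and averaging over neurons gives

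$$\Lambda(S)=\mathbb E\,\min_{S'\subseteq S}\Big[\frac{\nu(S')}\lambda+\sum_{k\in S\setminus S'}\pi_ku_k\Big]. \tag{11}$$

*Methods* 4.4 carries out this step and shows that there are no other constraints. This is our main result.

**Result 3.** *Let $\mathcal R$ be the polytope of vectors $r\ge0$ with $\sum_{k\in S}\pi_kr_k\le\Lambda(S)$ for all $S$. In the sparse limit:*

*(a) Let the weights and thresholds be any functions of the profiles, patterns and connections. If $\phi$ stays bounded, then $\limsup\sum_{k\in S}\pi_kR_k\le\Lambda(S)$ for all $S$.*

*(b) For every $r\in\mathcal R$ and $\varepsilon>0$, rule (7) with cues $\xi$ achieves $\phi\to0$ and $\liminf R_k\ge r_k-\varepsilon$ for all $k$.*

*(c) For every $r\in\mathcal R$ and $\varepsilon>0$, rule (7) with cues $\zeta$ makes each core $\zeta^\mu$ an attractor. The core contains a fraction at least $r_{k(\mu)}-\varepsilon$ of the active neurons of $\xi^\mu$.*

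The best mean recall $\sum_k\pi_kR_k$ is $\Lambda(\{1,\dots,K\})$. For distributed representations it equals

$$R(\lambda)=\mathbb E\min(\bar u,1/\lambda). \tag{12}$$

It depends on the distribution of popularity alone, so *correlations between neurons due to categories cost nothing*.

#### 2.5.1 Full recall is limited by the most popular neurons

By (11), $\mathcal R$ contains $(1,\dots,1)$ exactly when $\lambda\le\lambda_c$, where

$$\lambda_c=\min_{S\ne\emptyset}\frac{\nu(S)}{\operatorname{ess\,sup}\sum_{k\in S}\pi_ku_k}. \tag{13}$$

For $\lambda<\lambda_c$ the choice $v=y=u$ is admissible, and the original patterns are attractors of rule (7). For $\lambda>\lambda_c$, every network with bounded $\phi$ loses a positive fraction of the active neurons at the first update.

For distributed representations this gives $\alpha_c\simeq1/(2x_{\max}L)$, where $x_{\max}$ is the largest popularity. When $K=1$, this value is what Gardner's formula predicts for the most popular neuron (compare Zhang and Tavoni, 2025). Here it is proved, extended to dependent neurons, and reached by a Hebbian rule with finite basins of attraction.

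#### 2.5.2 Heavy tails do not change the scaling

If popularity is unbounded then $\lambda_c=0$, so some loss must be tolerated. Consider a distributed representation and a tolerance $\epsilon\in(0,1)$. We require that the first update from the original patterns miss at most a fraction $\epsilon$ of their active neurons, with $\phi\to0$. We also require that, for almost all patterns, the trajectory then stay within a vanishing multiple of $aN$ of this response forever. Let $\alpha_c(\epsilon)$ be the resulting capacity, optimized over all weights.

Define $b$ by $\mathbb E(\bar u-b)_+=\epsilon$. Eq. (12) forces $\lambda\le1/b$.

For a lower bound, take $v=u\min(1,b/\bar u)$ and $\Omega=\{\bar u\le b\}$. The matrix $\Gamma$ is invertible for small $\epsilon$, and (1) holds when $\lambda b<\mathbb P(\bar u\le b)$. On $\Omega$, the pattern, the cue and the core coincide. Result 1 therefore applies to the trajectory that starts at $\xi^\mu$, and in the sparse limit

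$$\frac{\mathbb P(\bar u\le b)}{b}\;\le\;2aL\,\alpha_c(\epsilon)\;\le\;\frac1b . \tag{14}$$

The ratio of the two bounds tends to one as $\epsilon\to0$. In that regime, *Methods* 4.5 gives:

| Popularity | Kropff and Treves (2007) | Optimal, and reached by rule (7) |
|---|---|---|
| Exponential | order $\dfrac1{a\ln^2(1/a)}$ | $\dfrac1{\ln(1/\epsilon)}\cdot\dfrac1{2a\ln(1/a)}$ |
| Power law, exponent $\gamma>2$ | at most of order 1 | $\dfrac{\gamma-1}{\gamma-2}\,[(\gamma-1)\epsilon]^{\frac1{\gamma-2}}\cdot\dfrac1{2a\ln(1/a)}$ |

The earlier estimates refer to the existence of a mean-field solution with high overlap, so the comparison is one of scaling in $a$ at fixed accuracy. For $2<\gamma<3$, our capacity also exceeds the scaling $1/S_f\asymp a^{2-\gamma}$ of Kropff (2007). The prefactor is small when $\gamma$ is close to 2, and (14) shows that no rule can avoid this.

#### 2.5.3 Which memories prevail

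Taking $S=\{k\}$ in Result 3 gives the best recall that category $k$ can have:

$$R_k^{\max}=\mathbb E\min\Big(u_k,\ \frac{\nu(\{k\})}{\lambda\pi_k}\Big). \tag{15}$$

The integrand is concave in $u_k$. At fixed $\pi_k$ and $\nu(\{k\})$, a mean-preserving spread of $u_k$ can only lower this ceiling. A category that concentrates its activity on widely shared features is therefore more limited under *every* learning rule.

Below these ceilings, the order of loss can be chosen. Each priority ordering of the categories gives a vertex of $\mathcal R$, and all these vertices have the same, optimal, mean recall. In a distributed representation the neurons can also treat all categories alike, with $v=u\min(1,1/\lambda\bar u)$. This gives the optimal point

$$r_k=\int f_k(dx)\,\min\Big(1,\frac{C}{2pLx}\Big), \tag{16}$$

where $f_k$ is the distribution of popularity among the active neurons of a pattern of category $k$. Eq. (16) plays the role that $S_f$ has in the earlier theory, and it gives the recall at every level of connectivity.

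## 3 Discussion

Kropff and Treves concluded that memories built from popular neurons are fragile. Eqs. (15) and (16) show that a version of this conclusion holds even for optimal weights. The collapse of capacity under heavy tails, in contrast, is a property of their rule. A popular neuron is noisy as an input and overloaded as an output. Scaling the gains removes the first cost entirely, and the second is exactly (11). Overloaded neurons do best by dropping some of their memories, which resembles the sparsification that makes Hebbian threshold-linear networks efficient (Schönsberg et al., 2021).

Eq. (11) also covers both localized and distributed accounts of semantic memory. If categories use disjoint sets of neurons, $\Lambda$ is additive and $\mathcal R$ is a box, so each category has its own limit. If they share overloaded neurons, one category can be protected at the expense of another.

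The results have several limitations.

- They are asymptotic, with $K$ fixed and $N\to\infty$ taken first. Convergence in $a$ may be slow.
- The rule uses category labels and activity profiles during learning, so it presupposes a slow process that estimates them.
- The upper bound concerns the response to the stored patterns, which is Gardner's criterion with errors allowed. It does not bound the quality of attractors located elsewhere.
- Above $\lambda_c$, parts (b) and (c) of Result 3 use different weights. For a single network meeting both requirements we have (14), which is sharp only at small tolerance.

## 4 Methods

### 4.1 Solving the scaling equation

Drop the index $i$, put $\hat n_k=(1+4\eta)^2n_k$, and let $e^{z_k}=n_k\rho_k^2$. As is usual in matrix scaling (Rothblum and Schneider, 1989), Eq. (6) is the stationarity condition of a potential:

$$\Psi(z)=\mathbb E\ln\Big(1+\sum_le^{z_l}y_l\Big)-\sum_k\hat n_kz_k .$$

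By (2), there is an $\varepsilon\in(0,1)$ with $\mathbb P(\max_{k\in S}y_k\ge\varepsilon)\ge\varepsilon+\sum_{k\in S}\hat n_k$ for every nonempty $S$. The logarithm is at least $\ln\varepsilon+\max(0,\max_{l:\,y_l\ge\varepsilon}z_l)$. The expectation of this maximum is

$$\int_0^\infty\mathbb P(y_l\ge\varepsilon\text{ for some }l\text{ with }z_l>t)\,dt\;\ge\;\varepsilon\max_k(z_k)_++\sum_k\hat n_k(z_k)_+ .$$

Thus $\Psi(z)\ge\ln\varepsilon+\varepsilon\max_k(z_k)_++\sum_k\hat n_k(-z_k)_+$, which tends to infinity with $|z|$. The smooth function $\Psi$ has a minimum, and this solves (6).

### 4.2 The stability bound

We prove (9). Condition on the profiles, and let $B\ge1$ bound $v$, $y$, $\rho$ and $|\beta|$. This constant does not depend on $a$. For small $a$, the number of pairs $(x,x')$ is at most $(2eN/m)^{2m}\le e^{3mL}$. We split

$$c_{ij}W_{ij}=-\frac{c_{ij}\beta_{ij}}{Ca}+\frac CNJ_{ij}+\Big(c_{ij}-\frac CN\Big)J_{ij}$$

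and show that each term contributes an arbitrarily small multiple of $m$ when $\delta$ is small.

**The threshold term.** By Chernoff's bound, two given sets of $m$ neurons are joined by more than $2m^2C/N$ connections with probability at most $e^{-m^2C/3N}$. There are at most $4^N$ pairs of sets, and $m^2C/N\gg N$. So w.h.p. this term contributes at most $2B\delta m$ for all $x,x'$.

**The mean connectivity.** Let $I$ be a uniformly random set of neurons. Since $J_{ii}=0$, we have $x^{\mathsf T}Jx'=4\,\mathbb E_I[x_I^{\mathsf T}Jx'_{I^c}]$. We can also split $x$ according to the finitely many values of $n_i$. At the cost of a constant factor, we may thus assume that $x$ and $x'$ have disjoint supports and that $n_i$ is constant on the support of $x$. Then

$$\frac CN\,x^{\mathsf T}Jx'=\frac B{Na}\sum_\mu A_\mu A'_\mu,\qquad A_\mu=\sum_ix_i\frac{\rho_{ik(\mu)}}B\bar\zeta_i^\mu,\qquad A'_\mu=\sum_jx'_j\,g(y_j)\,\bar\chi_j^\mu .$$

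All the $A_\mu$ and $A'_\mu$ are independent. Each is a sum of at most $m$ independent centered Bernoulli variables, with parameters at most $Ba$ and coefficients in $[-1,1]$.

The log moment generating function of one summand at $w$ is at most $\min(|w|,\tfrac12Ba\,w^2e^{|w|})$. Use the first bound for $|w|>L/2$ and the second otherwise. For small $a$ both give at most $2w^2/L$, so $\mathbb Ee^{wA}\le e^{2mw^2/L}$.

Given $\varepsilon'>0$, put $\kappa=5/\varepsilon'$ and $t=\kappa L/(Na)=\kappa\delta L/m$. Averaging the last bound over a centered Gaussian $w$ of variance $2t$ gives

$$\mathbb Ee^{tA^2}\le(1-8\kappa\delta)^{-1/2}\le\sqrt2\qquad\text{if }\kappa\delta\le1/16 .$$

Also $\mathbb EA^4\le4(mBa)^2$ for large $N$. The same bounds hold for $A'$. Using $e^w\le1+w+\frac12w^2e^{|w|}$, the Cauchy–Schwarz inequality and $2|AA'|\le A^2+A'^2$, we get

$$\mathbb Ee^{\pm tAA'}\le1+\frac{t^2}2\big(\mathbb EA^4\,\mathbb EA'^4\big)^{1/2}\big(\mathbb Ee^{tA^2}\,\mathbb Ee^{tA'^2}\big)^{1/2}\le1+3(\kappa\delta LBa)^2 .$$

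The product over $p\le\lambda N/(2aL)$ patterns is at most $\exp(\frac32\kappa^2B^2\lambda\delta\,mL)$, which is at most $e^{mL}$ for small $\delta$. Markov's inequality gives

$$\mathbb P\Big(\Big|\sum_\mu A_\mu A'_\mu\Big|>\varepsilon' mNa\Big)\le2e^{-4mL}.$$

This is small enough for the union bound over $(x,x')$.

**The fluctuations of connectivity.** Hoeffding's inequality and $C\gg\ln N$ give $\max|J_{ij}|=o(1)$ w.h.p. Moreover $\mathbb EJ_{ij}^2\le B^4p/C^2$. We claim that w.h.p. the sum of $J_{ij}^2$ over every $m\times m$ submatrix is at most $2m^2B^4p/C^2$.

We use the four-cycle argument of Chung et al. (1989). Let $Y_{ij}=C(J_{ij}^2-\mathbb EJ_{ij}^2)$. For four distinct indices, $\sqrt C\,(J_{ij},J_{i'j},J_{ij'},J_{i'j'})$ is a sum of $p=O(C)$ independent centered vectors of size $O(C^{-1/2})$, and its coordinates are uncorrelated. Its cumulants of orders three to eight are therefore uniformly $o(1)$. So its moments up to order eight agree, up to $o(1)$, with those of independent Gaussians, and

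$$\mathbb E\,Y_{ij}Y_{i'j}Y_{ij'}Y_{i'j'}=o(1).$$

The $O(N^3)$ terms with repeated indices have bounded expectations. Hence $\mathbb E\operatorname{tr}(YY^{\mathsf T})^2=o(N^4)$, and $\|Y\|=o(N)$ w.h.p. The sum of $Y$ over any submatrix is at most $N\|Y\|=o(m^2)$ in absolute value, which proves the claim.

Now condition on patterns with these properties. For fixed $x,x'$, the third term is a sum of independent centered variables of size $o(1)$. Its variance is at most $(C/N)\,2m^2B^4p/C^2=B^4\lambda\delta m/L$. By Bernstein's inequality, it exceeds $\varepsilon'm$ in absolute value with probability at most

$$2\exp\Big(-\frac{\varepsilon'^2mL}{2B^4\lambda\delta+o(1)}\Big)\le2e^{-4mL}$$

for small $\delta$. The union bound completes the proof of (9).

### 4.3 The bound for a single neuron

We prove Result 2. Besides the Berry–Esseen theorem, we use three standard facts.

1. *Relative deviations* (Anthony and Shawe-Taylor, 1993). Let $\hat P$ be the empirical law of $n$ independent samples from $P$, and consider a class of sets with growth function $\Pi$. The probability that some set has $P-\hat P>t\sqrt P$ is at most $4\Pi(2n)e^{-nt^2/4}$. For open, or for closed, half-spaces in $d<2n$ variables, $\Pi(2n)\le(2en/(d+1))^{d+1}$.
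2. *The Kolmogorov–Rogozin inequality* (Petrov, 1995). Suppose each of $n$ independent variables gives probability at most $1-q$ to every interval of length $\ell$. Then their sum gives probability $O((nq)^{-1/2})$ to every such interval.
3. *The largest singular value* (Bai and Silverstein, 2010, Section 5.2). An $n_1\times n_2$ matrix with $n_1,n_2=O(C)$, whose entries are independent, centered, uniformly bounded and of variance at most 1, has norm at most $\sqrt{n_1}+\sqrt{n_2}+o(\sqrt C)$ w.h.p. Unequal variances reduce to unit variances by adding independent noise.

Let $\varepsilon$ be small. Condition on the profiles, the connections and the activity of neuron $i$. W.h.p. the neuron has $(1+o(1))C$ inputs, whose profiles obey the law of large numbers. W.h.p. we can also choose, in each category $k$, a set $I_k$ of

$$M=(B+1)ap=(B+1)\lambda C/2L$$

patterns that includes all those in which $i$ is active. The input vectors $X^\mu$ remain independent, with a product law $P_k$ in category $k$.

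**Step 1: two uniform estimates.** Put $\tau=aL^3$. W.h.p., every open half-space that contains at most $Bap$ patterns of category $k$ has $P_k$-probability at most $\tau$. Indeed, a violation would give $P_k-\hat P>\frac12\sqrt\tau\sqrt{P_k}$. By Fact 1 this has probability at most $4\exp(O(CL)-\pi_kp\tau/16)$, and $p\tau=\lambda CL^2/2$.

Let $D$ be the set of inputs with $0<a_{jk}<q$ for some $k$. For any $\varepsilon_1>0$, we can choose $q=q(a)>0$ so that $|D|\le\varepsilon_1M$ w.h.p. Call a half-space *short* if it depends only on $D$ and on at most $K\sqrt C$ other inputs. The choice of these inputs contributes a factor $e^{o(M)}$ to the growth function, so

$$\ln\Pi(2M)\le O(\varepsilon_1\ln(1/\varepsilon_1))M+o(M).$$

Take $\varepsilon_1$ small in terms of $\varepsilon$, and apply Fact 1 to complements. W.h.p., every short open half-space $A$ contains at most $(P_k(A)+\varepsilon)M$ patterns of $I_k$.

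**Step 2: removing the largest weights.** Take any weights $w_j$ and thresholds $U_k$ with which the neuron fires at most $Bap$ times. We separate the largest weights from the rest, in the spirit of Servedio (2007).

Among the inputs outside $D$ with $a_{jk}>0$, let $H_k$ consist of the $\sqrt C$ with the largest $|w_j|$. Let $\omega_k$ be the smallest $|w_j|$ in $H_k$, and put $H=D\cup H_1\cup\dots\cup H_K$. In category $k$ write

$$w\cdot X-U_k=Y+Z,\qquad Z=\sum_{j\notin H}w_j(X_j-a_{jk}),\qquad\Delta_k^2=\operatorname{Var}Z .$$

Here $Y$ depends only on the inputs in $H$. Under $P_k$, the variables $Y$ and $Z$ are independent, and $P_k(Y+Z>0)\le\tau$ by Step 1. With $\vartheta=(1-\varepsilon)\sqrt{2L}$, we claim that

$$P_k(Y>-\vartheta\Delta_k)\le\varepsilon . \tag{17}$$

There are three cases.

- If $\Delta_k=0$, then $Z=0$ and the probability is at most $\tau$.
- Suppose $\Delta_k>0$ and $\Delta_k\ge C^{1/8}\omega_k$. The summands of $Z/\Delta_k$ are bounded by $C^{-1/8}$. The Berry–Esseen theorem gives $P_k(Z\ge\vartheta\Delta_k)\ge a^{1-\varepsilon}$ for small $a$ and large $C$. By independence, the probability in (17) is at most $\tau/a^{1-\varepsilon}=a^\varepsilon L^3$.
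- Suppose $0<\Delta_k<C^{1/8}\omega_k$. Chebyshev's inequality gives $P_k(Z>-2\Delta_k)\ge3/4$, so $P_k(Y\ge2\Delta_k)\le4\tau/3$. By Fact 2 applied to $H_k$, the variable $Y$ falls in any interval of length $\omega_k/2$ with probability $O(C^{-1/4})$. Since $O(C^{1/8})$ such intervals cover $[-\vartheta\Delta_k,2\Delta_k]$, the probability in (17) is at most $4\tau/3+o(1)$.

All these bounds are uniform in $w$, so (17) holds for small $a$.

Let $Q_k$ be the set of patterns in $I_k$ for which the neuron fires and $Y\le-\vartheta\Delta_k$. By (17) and Step 1, it omits at most $2\varepsilon M$ of the correct responses in category $k$. Every pattern in $Q_k$ has $Z>\vartheta\Delta_k$. In particular $Q_k$ is empty if $\Delta_k=0$. It remains to bound $Q=\sum_{k\in S}|Q_k|$.

**Step 3: all categories share one weight vector.** Choose $B_1$, independent of $a$, so that w.h.p. all but $\varepsilon C$ inputs have every nonzero profile coordinate in $[1/B_1,B_1]$. We work with the inputs outside $D$, and call $G_0$ the set of exceptional ones.

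For the other inputs, round each nonzero $u_{jk}$ up to a power $\hat u_{jk}$ of $1+\varepsilon$, and keep the zeros. Group inputs with equal $\hat u_j$ into cells. The number of cells is bounded independently of $a$. Put $V_{jk}=a\hat u_{jk}$ on the cells and $V_{jk}=a_{jk}(1-a_{jk})$ on $G_0$. For small $a$, the number $V_{jk}$ lies between the variance of $X_j$ under $P_k$ and $1+2\varepsilon$ times that variance.

For $k\in S$ and $\mu\in I_k$ define

$$\tilde X_{\mu j}=\frac{X_j^\mu-a_{jk}}{\sqrt{V_{jk}}},\qquad E_{\mu j}=\mathbf 1\{\mu\in Q_k,\ j\notin H\}\,\frac{w_j\sqrt{V_{jk}}}{\Delta_k},$$

with value zero when a denominator vanishes. Then

$$\langle E,\tilde X\rangle=\sum_{k\in S}\sum_{\mu\in Q_k}\frac{Z^\mu}{\Delta_k}\ge\vartheta Q,\qquad\|E\|_F^2\le(1+2\varepsilon)Q .$$

We divide the matrices into blocks. Each cell used by $S$ gives one block, containing all the rows. The set $G_0$ gives one block $I_k\times G_0$ for each $k\in S$. Within a cell, $V_{jk}$ does not depend on $j$. Within a block of $G_0$, the category is fixed. Therefore *$E$ has rank at most one on every block*, and it vanishes elsewhere.

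It follows that $\langle E_{\mathcal B},\tilde X_{\mathcal B}\rangle\le\|E_{\mathcal B}\|_F\,\|\tilde X_{\mathcal B}\|$ on each block $\mathcal B$. The Cauchy–Schwarz inequality gives

$$\vartheta^2Q\le(1+2\varepsilon)\sum_{\mathcal B}\|\tilde X_{\mathcal B}\|^2 .$$

Neither the blocks nor $\tilde X$ depend on $w$, and the entries of $\tilde X$ are bounded by $\sqrt{2/q}$. The cells used by $S$ contain at most $(\nu(S)+o(1))C$ inputs. By Fact 3, w.h.p.,

$$\sum_{\mathcal B}\|\tilde X_{\mathcal B}\|^2\le\sum_{G\text{ used by }S}\big(\sqrt{|G|}+\sqrt{KM}\big)^2+K\big(\sqrt{\varepsilon C}+\sqrt M\big)^2+o(C).$$

Since $M/C=O(1/L)$, this is at most $(\nu(S)+(K+1)\varepsilon)C$ for small $a$. The number of correct responses in $S$ is therefore at most

$$Q+2K\varepsilon M\le\Big[\frac{1+2\varepsilon}{(1-\varepsilon)^2}\big(\nu(S)+(K+1)\varepsilon\big)+2K(B+1)\lambda\varepsilon\Big]\frac C{2L}.$$

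As $\varepsilon$ is arbitrary, (10) follows.

### 4.4 The recall polytope

**Upper bound.** The quantity $\sum_{k\in S}\pi_kR_k$ is the expected number of correct responses in $S$ of a uniformly chosen neuron, divided by $ap$.

Choose $B$ with $\mathbb E[\bar u\,;\max_ku_k>B]\le\varepsilon$. Neurons whose profile exceeds $B$ contribute at most $\varepsilon$. For any other neuron, the number of patterns of category $k$ in which it is active, divided by $ap$, converges in mean to $\pi_ku_{ik}$.

By Markov's inequality, the chosen neuron has more than $B'ap$ spurious responses with probability at most $\phi/B'$. This case contributes at most $B\phi/B'+o(1)$, which is below $\varepsilon$ for large $B'$. Otherwise, outside an event of probability $o(1)$, Result 2 applies with constant $B+B'+1$. For every $S'\subseteq S$, the normalized number of correct responses is then at most

$$\frac{\nu(S')+\varepsilon}\lambda+\sum_{k\in S\setminus S'}\pi_ku_{ik}+o(1).$$

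Minimizing over $S'$ and averaging proves Result 3(a).

**Attainment.** A *rank function* $F$ is a nondecreasing submodular set function with $F(\emptyset)=0$. Its polymatroid is the set of $x\ge0$ with $\sum_{k\in S}x_k\le F(S)$ for all $S$. We use two facts from Edmonds (1970).

- The intersection of this polymatroid with a box $x\le x^0$ is the polymatroid of the rank function $S\mapsto\min_{S'\subseteq S}[F(S')+\sum_{k\in S\setminus S'}x^0_k]$.
- Every point of a polymatroid is dominated by a convex combination of its greedy vertices. The coordinates of a greedy vertex are the successive increments of $F$ along an ordering of the categories.

The coverage function $\nu$ is a rank function. Hence so are the integrand $F_u$ in (11) and its mean $\Lambda$. Greedy vertices are linear in the rank function, so those of $\Lambda$ are the expectations of those of $F_u$.

Given $r\in\mathcal R$, dominate $(\pi_kr_k)_k$ by a convex combination of greedy vertices of $\Lambda$. Define $(\pi_kv_k(u))_k$ as the same combination for $F_u$. Then

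$$0\le v\le u,\qquad \mathbb Ev_k\ge r_k,\qquad\lambda\sum_{k\in S}\pi_kv_k\le\nu(S)\quad\text{for all }S.$$

In particular $v$ is bounded. To make the choice admissible, replace $v$ by

$$v'=(1-2\varepsilon)v+\varepsilon\kappa\,\frac{u}{1+\max_ku_k},\qquad\kappa=\min\Big(1,\ \min_k\frac{\nu(\{k\})}\lambda\Big).$$

We have $v'\le u$, $\mathbb Ev'_k\ge r_k-2\varepsilon$, $\nu_{v'}=\nu$ and $\lambda\sum_{k\in S}\pi_kv'_k\le(1-\varepsilon)\nu(S)$. The determinant of $\mathbb E\,v'v'^{\mathsf T}$ is a polynomial in $\varepsilon$. It is nonzero at $\varepsilon=1/2$, by the linear independence of the $u_k$, and hence nonzero for all small $\varepsilon>0$.

For part (c), take cues $\zeta$ on all neurons. This choice is admissible, and Result 1 applies.

For part (b), take cues $\xi$ on $\Omega=\{\max_ku_k\le B\}$. As $B$ grows, $\nu_y\to\nu$ and $\Gamma$ becomes invertible, so the choice is admissible for large $B$. Neurons outside $\Omega$ have zero outgoing weights, so $T(\xi^\mu)=T(\chi^\mu)$. Eq. (8) now gives $\phi\to0$ and $R_k\to\mathbb Ev'_k$.

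### 4.5 Particular distributions of popularity

#### 4.5.1 Exponential distribution

If $\mathbb P(\bar u>x)=e^{-x}$, then $\mathbb E(\bar u-b)_+=e^{-b}$, so $b=\ln(1/\epsilon)$. Eq. (14) becomes

$$\frac{1-\epsilon}{\ln(1/\epsilon)}\le2aL\,\alpha_c(\epsilon)\le\frac1{\ln(1/\epsilon)} .$$

#### 4.5.2 Power law distribution

Let $\mathbb P(\bar u>x)=(d/x)^{\gamma-1}$ for $x\ge d$. Unit mean requires $d=(\gamma-2)/(\gamma-1)$. For $b\ge d$,

$$\mathbb E(\bar u-b)_+=\frac{(d/b)^{\gamma-2}}{\gamma-1}.$$

For $\epsilon<1/(\gamma-1)$ we obtain

$$\frac1b=\frac{\gamma-1}{\gamma-2}\,[(\gamma-1)\epsilon]^{\frac1{\gamma-2}},\qquad\mathbb P(\bar u\le b)=1-[(\gamma-1)\epsilon]^{\frac{\gamma-1}{\gamma-2}} .$$

Inserting these expressions into (14) gives the second row of the table.

## References

Anthony, M. and Shawe-Taylor, J. (1993). A result of Vapnik with applications. *Discrete Appl. Math.*, 47:207–217.

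Bai, Z. and Silverstein, J. W. (2010). *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed. Springer.

Boboeva, V., Brasselet, R., and Treves, A. (2018). The capacity for correlated semantic memories in the cortex. *Entropy*, 20:824.

Brunel, N., Nadal, J.-P., and Toulouse, G. (1992). Information capacity of a perceptron. *J. Phys. A*, 25:5017–5038.

Callegaris, A. and Kabashima, Y. (2026). Dynamical mean-field theory for associative memory with block-correlated patterns. arXiv:2610.40060.

Chung, F. R. K., Graham, R. L., and Wilson, R. M. (1989). Quasi-random graphs. *Combinatorica*, 9:345–362.

Edmonds, J. (1970). Submodular functions, matroids, and certain polyhedra. In *Combinatorial Structures and Their Applications*, 69–87. Gordon and Breach.

Gardner, E. (1988). The space of interactions in neural network models. *J. Phys. A*, 21:257–270.

Gutfreund, H. (1988). Neural networks with hierarchically correlated patterns. *Phys. Rev. A*, 37:570–577.

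Hopfield, J. J. (1982). Neural networks and physical systems with emergent collective computational abilities. *Proc. Natl. Acad. Sci. USA*, 79:2554–2558.

Knoblauch, A. (2011). Neural associative memory with optimal Bayesian learning. *Neural Comput.*, 23:1393–1451.

Komlós, J. and Paturi, R. (1988). Convergence results in an associative memory model. *Neural Networks*, 1:239–250.

Kropff, E. (2007). Full solution for the storage of correlated memories in an autoassociative memory. arXiv:0707.3066.

Kropff, E. and Treves, A. (2007). Uninformative memories will prevail: the storage of correlated representations and its consequences. arXiv:0707.0565.

Lansner, A., Knoblauch, A., Ravichandran, N. B., and Herman, P. (2026). Benchmarking local Hebbian learning rules for memory storage and prototype extraction. arXiv:2605.01074.

Löwe, M. (1998). On the storage capacity of Hopfield models with correlated patterns. *Ann. Appl. Probab.*, 8:1216–1250.

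Minai, A. A. (1997). Covariance learning of correlated patterns in competitive networks. *Neural Comput.*, 9:667–681.

Newman, C. M. (1988). Memory capacity in neural network models: rigorous lower bounds. *Neural Networks*, 1:223–238.

Parga, N. and Virasoro, M. A. (1986). The ultrametric organization of memories in a neural network. *J. Physique*, 47:1857–1864.

Petrov, V. V. (1995). *Limit Theorems of Probability Theory*. Oxford University Press.

Rothblum, U. G. and Schneider, H. (1989). Scalings of matrices which have prespecified row sums and column sums via optimization. *Linear Algebra Appl.*, 114/115:737–764.

Schönsberg, F., Roudi, Y., and Treves, A. (2021). Efficiency of local learning rules in threshold-linear associative networks. *Phys. Rev. Lett.*, 126:018301.

Servedio, R. A. (2007). Every linear threshold function has a low-weight approximator. *Comput. Complexity*, 16:180–209.

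Shcherbina, M. and Tirozzi, B. (2003). Rigorous solution of the Gardner problem. *Commun. Math. Phys.*, 234:383–422.

Sinkhorn, R. (1964). A relationship between arbitrary positive matrices and doubly stochastic matrices. *Ann. Math. Statist.*, 35:876–879.

Stojnic, M. (2026). Capacity of the Hopfield-Hebbian dynamics with correlated patterns. arXiv:2610.38437.

Tsodyks, M. V. and Feigel'man, M. V. (1988). The enhanced storage capacity in neural networks with low activity level. *Europhys. Lett.*, 6:101–105.

Zhang, K. and Tavoni, G. (2025). Maximizing memory capacity in heterogeneous networks. *PRX Life*, 3.
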